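\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}.}

\begin{document}
\begin{frontmatter}

\title{Sharp decay and periodic solutions for a critical nonlinear neutral delay differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $y'(t)+c\,y'(t-1)+f(y(t))+g(y(t-1))=s(t)$ for $c=\pm1$, where exponential stability fails. For $s=0$, Junca and Lombard proved that solutions tend to zero, without a rate. We weaken their global assumptions and, under a smoothness assumption at the origin only, prove that $y(t)=o(t^{-1/4})$ for $H^1$ data of any size. For nonlinearities of class $C^3$ near the origin, this rate is optimal and the convergence holds in $H^1$. For $H^2$ data, the leading term of the energy is computed explicitly. Finally, a small smooth periodic source yields an asymptotically stable periodic solution for every period, with no Diophantine condition.
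\end{abstract}

\begin{keyword}
neutral delay differential equations \sep energy method \sep optimal decay \sep normal form \sep periodic solutions \sep small divisors
\MSC 34K40 \sep 34K20 \sep 34K13
\end{keyword}

\end{frontmatter}

\section{Introduction}

This article concerns the neutral delay differential equation (NDDE)
\begin{equation}\label{NDDE}
\begin{cases}
y'(t)+c\,y'(t-1)+f(y(t))+g(y(t-1))=s(t), & t>0,\\
y=\varphi\in X=H^1(-1,0), & -1<t<0,
\end{cases}
\end{equation}
where $c=\pm1$, $f$ is locally Lipschitz and $g$ is continuous. Set
$$
h=f-c\,g,\qquad H(y)=2\int_0^y h(z)\,dz .
$$
The global assumptions are
\begin{align}
&|g(y)|<\operatorname{sgn}(y)\,f(y)\quad\text{for }y\neq0,\tag{A1}\\
&c=+1,\ \text{ or, at each of $\pm\infty$, one of $|f|$ and $H$ tends to }+\infty.\tag{A2}
\end{align}
Quantitative results require one of the following local assumptions, in which $a=f'(0)$ and $b=g'(0)$ satisfy $a>|b|$:
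\begin{align}
&\text{near $0$, $f,g$ are $C^1$ if $c=-1$, and $C^{1,1/2}$ if $c=+1$},\tag{B1}\\
&\text{near $0$, $f,g$ are $C^3$}.\tag{B2}
\end{align}
We write $d=a-c\,b>0$ and $\nu=(a^2-b^2)/2>0$.

Equations of this type describe waves reflected between nonlinear contacts \cite{JL12,JL15}. When $|c|=1$, the characteristic roots approach the imaginary axis. Gromova \cite{Gromova} obtained algebraic decay for the linear equation and, as reported in \cite{JL}, for small $C^1$ data when $c=-1$. Later work on linear neutral equations includes \cite{SP,MB}, and the general theory of polynomially stable linear semigroups is given in \cite{BT}. The link between such stability and periodic solutions, with a loss of derivatives, is studied in \cite{GMW,LR}.

The closest work is that of Junca and Lombard \cite{JL}, whose statements we quote from the arXiv version. They assume $f\in C^1$, $f(0)=0$, $f'>0$ and $|g|\le\gamma|f|$ with $\gamma<1$, which implies (A1) and (A2). Their Theorem 1 states that, for $s=0$, every solution is square integrable and tends to $0$. It gives neither a rate nor convergence in the phase space $X$. For small periodic sources and general periods, their existence theorem requires a Diophantine condition. The measure of the admissible set of periods and the boundedness of forced solutions are left open.

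Our main purpose is to find the exact rate in their Theorem 1, for data of any size. Under (A1), (A2) and (B1), we prove
$$
\|y\|_{L^2(t-1,t)}=o(t^{-1/2}),\qquad y(t)=o(t^{-1/4}).
$$
Under (B2), neither rate can be improved, whatever the nonlinearity, and $y$ tends to $0$ in $H^1$. We start from the energy identity of \cite{JL}. We add to it a second functional at the level of $L^2$, of the classical Lyapunov--Krasovskii type \cite{HVL}, and a normal form in the spirit of Shatah's work on the Klein--Gordon equation \cite{Shatah}.

The plan is as follows. Section \ref{SecNL} deals with attractivity and upper bounds. Section \ref{SecLin} compares the equation with its linearization, which gives convergence in $H^1$, lower bounds, and an exact equivalent for smooth data. Section \ref{SecPer} removes the Diophantine condition and addresses the two questions above. Section \ref{SecConc} lists what remains open.

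\section{Nonlinear NDDE}\label{SecNL}

We write $y_j(t)=y(t-j)$ and $I_n=(n-1,n)$. On each $I_n$, equation (\ref{NDDE}) prescribes $y'+f(y)$ in $L^2$, and $yf(y)\ge0$ under (A1). Hence the solution is unique and global, and it depends continuously on $\varphi$ in $H^1$ of bounded intervals. In sections \ref{SecNL} and \ref{SecLin}, $s=0$.

\subsection{Stability in the homogeneous case}

Let $u=y'+f(y)$. The equation reads $u=-c\,(u-h(y))_1$, and $2uh-h^2=H(y)'+f^2-g^2$. Squaring gives the identity of \cite{JL}:
\begin{equation}\label{energy}
\E(t)=\int_{t-1}^t u^2\,d\tau+H(y(t-1)),\qquad \E'=-(f^2-g^2)(y_1).
\end{equation}

\begin{theorem}[Global attractivity]\label{ThAttr}
Assume (A1). Then the origin is stable in $X$. If (A2) holds, every solution tends to $0$, and $y(t+\cdot)$ is bounded in $X$, uniformly for $t\geq0$ and $\varphi$ in a bounded set. If $f$ is nondecreasing, (A2) is also necessary for all solutions to tend to $0$.
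\end{theorem}

The role of (A2) is like that of Burton's condition for the Li\'enard equation \cite{Burton}.

\begin{proof}
Put $e=\E(0)^{1/2}$. The function $H$ increases strictly with $|y|$ on each half-line. By (\ref{energy}), $H(y)\le e^2$ and $\|u\|_{L^2(t-1,t)}\le e$. Since $y'=u-f(y)$, stability follows.

\step{Sufficiency} We bound $y$ from above; the lower bound is symmetric. If $H(+\infty)=+\infty$, the bound is immediate. If $f(+\infty)=+\infty$, choose $M\ge|\varphi(0)|$ with $f\ge e$ on $[M,+\infty)$. Integrating $y'=u-f(y)$ from the last time at which $y=M$ gives $y\le M+e$ for $t\geq0$.

If $c=+1$, let $y>0$ on $(t_0,t]$, where $t_0=0$ or $y(t_0)=0$. When $t\le t_0+1$, we have $y(t)\le|\varphi(0)|+e$. Otherwise, consider
$$
Q(t)=y+y_1+\int_{t-1}^t f(y)\,d\tau=2y_1+\int_{t-1}^t u\,d\tau .
$$
It satisfies $Q'=-(f+g)(y_1)\le0$ on $(t_0+1,t)$, so $y(t)\le Q(t)\le 2|\varphi(0)|+e$.

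Thus $y$ is bounded, and $y'$ is bounded in $L^2$ on unit intervals. The integrable function $(f^2-g^2)(y)$ is then uniformly continuous, so it tends to $0$. By (A1), $y\to0$.

\step{Necessity} Up to symmetry, we may suppose that $c=-1$ and that $f\le M$ and $H\le M$ on $\R_+$. Define $y$ on $[0,1]$ by $u=M+1$ and $y(0)=k>0$. Continue it backwards, using Peano's theorem for $y'(t)=u(t+1)+g(y(t))$. While $y\ge0$, we have $u(t)=u(t+1)+h(y(t))\ge M+1$, hence $y'\ge1$. So $y$ vanishes at some time $t_k<0$.

On $(t_k,1)$ we have $f^2-g^2\le 2Mh(y)y'=M\,H(y)'$. By (\ref{energy}), $\E\le (M+1)^2+M+M^2$. Hence $y'$ is bounded in $L^2$ on unit intervals independently of $k$, and $t_k\to-\infty$ as $k\to\infty$. Translate $t_k$ to $-1$ and extract a weak limit in $H^1_{loc}$. This limit is a solution with $y'\ge1$.
\end{proof}

\subsection{Rate of decay}

\begin{theorem}[Decay for large data]\label{ThDecay}
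Assume (A1), (A2) and (B1). For each $R>0$ there is $C$ such that, for $\|\varphi\|_X\le R$ and $t\ge0$,
$$
\|y\|_{L^2(t-1,t)}\le \frac{C\,\|\varphi\|_X}{(1+t)^{1/2}},\qquad |y(t)|\le \frac{C\,\|\varphi\|_X}{(1+t)^{1/4}} .
$$
Moreover, each solution satisfies $\|y\|_{L^2(t-1,t)}=o(t^{-1/2})$ and $y(t)=o(t^{-1/4})$.
\end{theorem}

From now on, $C$ and the constants in $O(\cdot)$ depend only on $f$, $g$ and $R$, unless stated otherwise. By theorem \ref{ThAttr}, the estimates can be restarted at any time with the same constants. For $n\ge2$, put
$$
\theta_n=\|y\|_{L^2(n-3,n)},\qquad \eta_n=\|y\|_{H^1(n-3,n)},\qquad \alpha_n=(\theta_n\eta_n)^{1/2}.
$$
On the bounded range of $y$, we have $|f|+|g|\le C|y|$, and both $H$ and $f^2-g^2$ are comparable to $y^2$. So (\ref{energy}) gives
\begin{equation}\label{basic}
\eta_n^2+\sum_{j\ge2}\theta_j^2\le C\|\varphi\|_X^2,\qquad \eta_j\le C\eta_n\quad(j\ge n).
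\end{equation}
The function $D=y+c\,y_1$ satisfies $D'=-f(y)-g(y_1)$. This bounds $D$ in $H^1(n-2,n)$, and it gives $|D'|\le C(|D|+|y_1|)$ on $I_{n+1}$. By Gronwall's lemma and interpolation,
\begin{equation}\label{local}
\|D\|_{H^1(n-2,n+1)}+\theta_{n+1}\le C\theta_n,\qquad \sup_{[n-3,n+1]}|y|\le C\alpha_n .
\end{equation}

The key point is that the $L^2$ norm is almost monotone.

\begin{lemma}\label{LemMono}
For $2\le m\le n$, one has $\theta_n\le C\theta_m$.
\end{lemma}

\begin{proof}
It suffices to prove this when $|y|\le\delta$ on $[m-3,n]$, for a small fixed $\delta$. Indeed, if $\theta_m$ is below a fixed threshold, this restriction propagates by induction on $n$, because (\ref{local}) gives $|y|\le C\theta_n^{1/2}$ on $[n-3,n+1]$. If $\theta_m$ is above the threshold, the claim follows from (\ref{basic}).

\step{Case 1: $c=-1$} Let $\F=D^2+\int_{t-1}^tH(y)\,d\tau$. Then
$$
\F'=-2\int_{y_1}^{y}\big(f(y)-f(z)+g(y_1)-g(z)\big)\,dz=-(a-b+o(1))\,D^2,
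$$
where $o(1)$ tends to $0$ with $\delta$. Hence $\|y\|^2_{L^2(I_j)}\le C\F(j)\le C\F(m)\le C\theta_m^2$ for $m\le j\le n$.

\step{Case 2: $c=+1$} Put
$$
W=D-D_1=y-y_2,\qquad V=D+D_1,\qquad Y=|y|+|y_1|+|y_2|,
$$
and $\kappa=(a+b)/2$. Let $K(z)=H(z)+H(-z)$, so that $K''(z)=4d+O(|z|^{1/2})$. We have $W'=h(y_1)-h(y)-g(y)+g(y_2)$ and $y_1=-y+D$. Therefore
\begin{align}
W'&=-\tfrac12K'(y)+d\,D-b\,W+O\big(Y^{1/2}(|V|+|W|)\big),\label{eqW}\\
V'&=-\kappa V-\tfrac d2W+O(Y^{3/2}).\label{eqV}
\end{align}
Multiply (\ref{eqW}) by $2W$, and use
$$
K'(y)W=K(y)-K(y_2)+(2d+O(Y^{1/2}))W^2,\qquad 2DW=D^2-D_1^2+W^2 .
$$
The functional
$$
\F=W^2+\int_{t-2}^tK(y)\,d\tau-d\int_{t-1}^tD^2\,d\tau
$$
then satisfies, for small $\delta$,
\begin{equation}\label{Fprime}
\F'=-2\kappa W^2+O\big(Y^{1/2}(|V|+|W|)|W|\big)\le-\kappa W^2+CYV^2 .
\end{equation}
Also $\F(m)\le C\theta_m^2$ and, for $m<j\le n$,
\begin{equation}\label{Flow}
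\F(j)\ge d\int_{I_j}(y-y_1)^2-C\delta^{1/2}\theta_j^2 .
\end{equation}
Variation of constants in (\ref{eqV}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{supV}
\sup_{I_j}V^2\le Ce^{-\kappa(j-m)}\theta_m^2+C\sum_{m<i\le j}e^{-\kappa(j-i)}\Big(\int_{I_i}W^2+\theta_i^3\Big).
\end{equation}
Since $\int_{I_j}Y\le C\theta_j\le C\delta$ and $\theta_j\theta_i^3\le\theta_j^4+\theta_i^4$, it follows that
$$
\int_m^jYV^2\le C\theta_m^2+C\delta\int_m^jW^2+C\sum_{m<i\le j}\theta_i^4 .
$$
Set $M_j=\max_{m\le i\le j}\theta_i^2$. Integrate (\ref{Fprime}), and use (\ref{Flow}) and then (\ref{supV}). For small $\delta$, we obtain
$$
\int_{I_j}(y-y_1)^2+\int_m^jW^2+\sup_{I_j}V^2\le C\Big(\theta_m^2+\sum_{m<i\le j}\theta_i^4+\delta^{1/2}M_j\Big).
$$
The left side controls $\int_{I_j}y^2$, because $4y=2(y-y_1)+V+W$. The right side is nondecreasing in $j$, so it also controls $M_j$. Absorbing $\delta^{1/2}M_j$ and $\theta_j^4\le3\delta^2M_j$, we find
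$$
M_j\le C\theta_m^2+C\sum_{m<i<j}\theta_i^2M_i .
$$
The discrete Gronwall lemma and (\ref{basic}) give $M_n\le C\theta_m^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ThDecay}]
For $n\ge4$, lemma \ref{LemMono} gives $n\theta_n^2\le C\sum_{n/2\le m\le n}\theta_m^2$. By (\ref{basic}), this is at most $C\|\varphi\|_X^2$, and it tends to $0$. The pointwise statements follow from (\ref{local}).
\end{proof}

\section{Comparison with the linear NDDE}\label{SecLin}

Throughout this section, (A1), (A2) and (B2) are assumed.

\subsection{Optimal rates}

\begin{theorem}[Asymptotic stability in $H^1$ and optimality]\label{ThSharp}\mbox{}
\begin{enumerate}
\item Every solution satisfies $\|y\|_{H^1(t-1,t)}\to0$.
\item For each nonempty bounded open set $U\subset X$, there is $C_U$ such that, for all large $t$,
$$
C_U^{-1}\,t^{-1/4}\le\sup_{\varphi\in U}|y(t)|\le C_U\,t^{-1/4}.
$$
\item Let $\rho$ be a positive function tending to $0$. For all $\varphi$ in a residual subset of $X$,
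$$
\limsup_{t\to\infty}\frac{t^{1/4}\,|y(t)|}{\rho(t)}=\limsup_{t\to\infty}\frac{t^{1/2}\,\|y\|_{L^2(t-1,t)}}{\rho(t)}=+\infty .
$$
\end{enumerate}
\end{theorem}

Smoother data decay faster. The leading term is set by the jump of $y'$ at $t=0$, which the equation never smooths out.

\begin{theorem}[Exact decay of the energy]\label{ThExact}
Let $g$ be locally Lipschitz, $\varphi\in H^2(-1,0)$, and
$$
J=y'(0^+)-y'(0^-)=-\varphi'(0)-c\,\varphi'(-1)-f(\varphi(0))-g(\varphi(-1)).
$$
Then $\|y\|_{L^2(t-1,t)}=O(t^{-3/4})$ and $y(t)=O(t^{-1/2})$, with constants depending on $\varphi$, and
$$
\lim_{t\to\infty}\sqrt t\;\E(t)=\frac{J^2}{2\sqrt{\pi\,(a^2-b^2)}} .
$$
\end{theorem}

\subsection{High-frequency modes}

Let $\Gamma=\{\xi\in\R:e^{i\xi}=-c\}$. The functions $e^{i\xi\tau}$, $\xi\in\Gamma$, form an orthonormal basis of each $L^2(I_n)$. We write $\widehat G_\xi=\int_{I_n}Ge^{-i\xi\tau}d\tau$. For $G\in H^1(I_n)$,
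\begin{equation}\label{ibp}
\widehat{G'}_\xi=e^{-i\xi n}\big(G(n)+c\,G(n-1)\big)+i\xi\,\widehat G_\xi .
\end{equation}
The characteristic function is $\Delta(\lambda)=\lambda(1+ce^{-\lambda})+a+be^{-\lambda}$. The number $\lambda=i\xi+\mu$ is a root if $\mu=\log\frac{i\xi+\mu+cb}{i\xi+\mu+a}$. For $|\xi|\ge\xi_0$ with $\xi_0$ large, the right side is a contraction of the unit disc. Its fixed point satisfies $\mu_{-\xi}=\overline{\mu_\xi}$ and
\begin{equation}\label{mu}
\mu_\xi=\frac{id}{\xi}-\frac{\nu}{\xi^2}+O(|\xi|^{-3}),\qquad \Re\mu_\xi\le-\frac{\nu}{2\xi^2}.
\end{equation}

All sequences below are indexed by $\xi\in\Gamma$ and are set to zero for $|\xi|<\xi_0$. Products are taken termwise, $\|\cdot\|_p$ is the $\ell^p$ norm, and
$$
[v]=\sup_{L>0}L^{1/2}\|1_{|\xi|\ge L}\,v\|_2,\qquad [v]_*=\limsup_{L\to\infty}L^{1/2}\|1_{|\xi|\ge L}\,v\|_2 .
$$
The seminorms $[\cdot]$ and $[\cdot]_*$ are needed only for theorem \ref{ThExact}. We use the inequalities
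\begin{gather}
\|v\|_1+[v]\le C\|v\|_2^{1/2}\|\xi v\|_2^{1/2},\qquad [\widehat G]\le C\|G\|_{L^2}^{1/2}\|G\|_{H^1}^{1/2},\label{E1}\\
\|v*v'\|_2\le\|v\|_2\|v'\|_1,\qquad [v*v']\le C\big([v]\,\|v'\|_1+\|v\|_2\|\xi v'\|_2\big).\label{E2}
\end{gather}
The first follows by splitting low and high frequencies. For the second, (\ref{ibp}) and Bessel's inequality give $\|1_{|\xi|\ge L}\widehat G\|_2\le C\|G\|_\infty L^{-1/2}+\min(\|G\|_{L^2},\|G'\|_{L^2}/L)$. The convolution is used only when $c=-1$. The last inequality holds because $|\xi_1+\xi_2|\ge L$ forces $|\xi_1|\ge L/2$ or $|\xi_2|\ge L/2$; it also holds with $[\cdot]_*$.

By (\ref{mu}), summing over dyadic blocks in the last case,
\begin{equation}\label{smooth}
\|e^{n\mu}v\|_2\le \frac{C\|\xi v\|_2}{(1+n)^{1/2}},\quad
\|e^{n\mu}v\|_1\le \frac{C\|\xi v\|_2}{(1+n)^{1/4}},\quad
\|e^{n\mu}v\|_2\le \frac{C\,[v]}{(1+n)^{1/4}} .
\end{equation}
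Finitely many modes decay exponentially, so $\limsup n^{1/4}\|e^{n\mu}v\|_2\le C[v]_*$ as well.

Put $N=ay+by_1-f(y)-g(y_1)$. For $\lambda=i\xi+\mu_\xi$, differentiation and $\Delta(\lambda)=0$ show that
\begin{equation}\label{mode}
p_\xi(t)=D(t)+(\lambda+a)\int_{t-1}^te^{\lambda(t-\tau)}y(\tau)\,d\tau\quad\text{satisfies}\quad p_\xi'=\lambda p_\xi+N .
\end{equation}
Define
$$
z_\xi(n)=\frac{e^{-i\xi n}p_\xi(n)}{i\xi},\qquad Z_n(\tau)=\sum_\xi z_\xi(n)\,e^{i\xi\tau}.
$$
The function $Z_n$ is real and $Z_n(\tau+1)=-cZ_n(\tau)$. On $I_n$, we have $(\lambda+a)e^{\mu_\xi(n-\tau)}-i\xi=\chi(\tau)+O(1/|\xi|)$, with $\chi(\tau)=a-d(n-\tau)$. So (\ref{ibp}) gives
\begin{equation}\label{zy}
i\xi\,z_\xi(n)=\widehat{y'}_\xi+\widehat{\chi y}_\xi+O(\theta_n/|\xi|).
\end{equation}
By (\ref{ibp}) and (\ref{local}), we also have $z_\xi(n)=\widehat y_\xi+O(\theta_n/|\xi|)$, and $\widehat{y'}_\xi=O(\theta_n)$ for $|\xi|<\xi_0$. Hence
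\begin{equation}\label{zbounds}
\begin{gathered}
\|z(n)\|_2\le C\theta_n,\qquad \|\xi z(n)\|_2\le C\eta_n,\qquad \|z(n)\|_1+[z(n)]\le C\alpha_n,\\
\|y-Z_n\|_{H^1(n-1,n+1)}\le C\theta_n .
\end{gathered}
\end{equation}
The last bound extends from $I_n$ to $I_{n+1}$ through $y-Z_n=D-c\,(y-Z_n)(\cdot-1)$.

\subsection{Normal form}

The quadratic part of $N$ has size $\alpha_n\theta_n$ in $L^2$, and this bound need not be summable. We remove it by a change of unknown. By theorem \ref{ThDecay}, there is $n_0=n_0(R)\ge4$ such that, after time $n_0-3$, $y$ stays in a compact interval on which $f$ and $g$ are $C^3$.

\begin{proposition}\label{PropNF}
For $n\ge n_0$, there is a sequence $q(n)$ such that $w=z+q$ satisfies
\begin{equation}\label{NF}
w(n+1)=e^{\mu}w(n)+r(n),\qquad \|\xi r(n)\|_2\le C\theta_n^2,\quad [\xi r(n)]\le C\theta_n\alpha_n .
\end{equation}
Moreover, with all quantities taken at time $n$,
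\begin{equation}\label{qbounds}
\begin{gathered}
\|q\|_2\le C\alpha\theta,\qquad \|q\|_1\le C\alpha^2,\qquad \|\xi q\|_2\le C\alpha\eta,\\
[\xi q]_*\le C\big(\alpha[\xi z]_*+\eta^2\big).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $n$ from $\theta\le\alpha\le\eta\le C$. Call $v$ \emph{negligible}, and write $v\equiv0$, if $\|v\|_2\le C\theta^2$ and $[v]\le C\theta\alpha$. This holds if $v_\xi=O(\theta^2/|\xi|)$. By (\ref{E1}), it also holds if $v=\widehat G$ with
\begin{equation}\label{Gneg}
\|G\|_{L^2}\le C\theta^2,\qquad \|G\|_{H^1}\le C\theta\eta .
\end{equation}

Let $\beta=-(f''(0)+g''(0))/2$. On $I_{n+1}$, the functions $y-Z_n$ and $y_1+cZ_n$ are $O(\theta)$ in $H^1$, by (\ref{zbounds}). The cubic remainder of $N$ is $O(\alpha^2\theta)$ in $L^2$ and $O(\alpha^2\eta)$ in $H^1$, where $\alpha^2=\theta\eta$. Thus $G=N-\beta Z_n^2$ satisfies (\ref{Gneg}) on $I_{n+1}$. Now integrate (\ref{mode}), using $\|N\|_{L^1(I_{n+1})}\le C\theta^2$ and $\mu_\xi=O(1/|\xi|)$:
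\begin{equation}\label{onestep}
i\xi\big(z(n+1)-e^\mu z(n)\big)=\int_{I_{n+1}}e^{\mu(n+1-\tau)}e^{-i\xi\tau}N\,d\tau\equiv\beta\,\widehat{Z_n^2}.
\end{equation}
Here and below, Fourier coefficients are taken on $I_{n+1}$. We have
\begin{equation}\label{Z2}
\|\widehat{Z_n^2}\|_2\le C\alpha\theta,\qquad [\widehat{Z_n^2}]\le C\alpha^2 .
\end{equation}

\step{Case 1: $c=+1$} Define $q$ by $i\xi\,q(n)=\frac\beta2\widehat{Z_n^2}$. Then (\ref{Z2}) implies (\ref{qbounds}). Since $Z_{n+1}^2$ is $1$-periodic and $e^{i\xi}=-1$,
$$
i\xi\big(q(n+1)+q(n)\big)=\tfrac\beta2\big(\widehat{Z_n^2}-\widehat{Z_{n+1}^2}\big).
$$
This is negligible by (\ref{Gneg}), because $\|Z_{n+1}-Z_n\|_{H^1(I_{n+1})}\le C\theta$. Also $\xi(e^\mu-1)q(n)=O(\theta^2/|\xi|)$. Therefore $i\xi\big(q(n+1)-e^\mu q(n)\big)\equiv-\beta\widehat{Z_n^2}$, and adding (\ref{onestep}) gives (\ref{NF}).

\step{Case 2: $c=-1$} Now $\Gamma=2\pi\mathbb Z$ and $\widehat{Z_n^2}=z*z$, where $z=z(n)$. Let $q=B(z,z)$, with
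$$
B(v,v')_\xi=\sum_{\xi_1+\xi_2=\xi}\sigma\,v_{\xi_1}v'_{\xi_2},\qquad
\sigma=\frac\beta d\,\frac{\xi_1\xi_2}{\xi_1^2+\xi_1\xi_2+\xi_2^2}.
$$
With $\ell=\min(|\xi_1|,|\xi_2|,|\xi|)$, we have $|\sigma|\le C$ and $|\xi\sigma|\le C\ell$. So (\ref{qbounds}) follows from Young's inequality, (\ref{E2}) and (\ref{zbounds}). By (\ref{mu}),
$$
i\xi\sigma\big(e^{\mu_{\xi_1}+\mu_{\xi_2}}-e^{\mu_\xi}\big)
=-d\,\xi\sigma\Big(\frac1{\xi_1}+\frac1{\xi_2}-\frac1\xi\Big)+O(\ell^{-1})=-\beta+O(\ell^{-1}).
$$
The contribution of $O(\ell^{-1})$ is bounded termwise by $C\,|z|*|z/\xi|+C\theta^2/|\xi|$. It is negligible by (\ref{E2}), since $\|z/\xi\|_1\le C\theta$. Thus
\begin{equation}\label{homol}
i\xi\big(B(e^\mu z,e^\mu z)-e^\mu B(z,z)\big)\equiv-\beta\,z*z .
\end{equation}
Next, let $v=z(n+1)-e^\mu z$ and $v'=z(n+1)+e^\mu z$. By symmetry of $B$,
$$
q(n+1)-B(e^\mu z,e^\mu z)=B(v,v'),\qquad |\xi B(v,v')|\le C\,|\xi v|*|v'| .
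$$
By (\ref{onestep}) and (\ref{Z2}), $\|\xi v\|_2\le C\alpha\theta$ and $[\xi v]\le C\alpha^2$. Hence (\ref{E2}) gives
$$
\|\xi B(v,v')\|_2\le C\alpha^2\theta=C\theta^2\eta,\qquad [\xi B(v,v')]\le C\theta\alpha\eta .
$$
This term is negligible too. Adding (\ref{onestep}) and (\ref{homol}) gives (\ref{NF}).
\end{proof}

For $n\ge m\ge n_0$, we deduce
\begin{gather}
w(n)=e^{(n-m)\mu}w(m)+\sum_{m\le j<n}e^{(n-1-j)\mu}\,r(j),\label{Duhamel}\\
\|y'\|_{L^2(I_n)}=\|\xi w(n)\|_2+O(\alpha_n)=\|\xi w(n)\|_2+o(n^{-1/4}).\label{yw}
\end{gather}
The second line uses (\ref{zbounds}), (\ref{qbounds}) and theorem \ref{ThDecay}.

\subsection{Proofs of theorems \ref{ThSharp} and \ref{ThExact}}

\begin{proof}[Proof of theorem \ref{ThSharp}]\mbox{}

\step{Property 1} By (\ref{Duhamel}) and dominated convergence,
$$
\limsup_{n\to\infty}\|\xi w(n)\|_2\le C\sum_{j\ge m}\theta_j^2 .
$$
Let $m\to\infty$, and use (\ref{yw}) and $\theta_n\to0$.

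\step{Property 2} The upper bound is theorem \ref{ThDecay}. For the lower bound, fix $\varphi^*\in U$, with solution $y^*$, and a small $\eps>0$. By property 1, there is $m\ge n_0$ with $\|y^*\|_{H^1(m-3,m)}\le\eps^2$. For large $t$, let $n$ be the integer with $m+n-1<t\le m+n$, and set
$$
\zeta_\xi=n^{-3/4}\,e^{-i\xi t-in\Im\mu_\xi}\,1_{\sqrt n\le|\xi|\le2\sqrt n},\qquad \psi(\tau)=\sum_\xi\zeta_\xi e^{i\xi\tau}.
$$
The function $\psi$ is real, $\psi+c\,\psi_1=0$, $\|\psi\|_X\le C$ and $\|\psi\|_\infty\le Cn^{-1/4}$. Let $y$ be the solution with data $\varphi^*+\eps\psi\in U$. Then $v=y-\eps\psi$ has data $\varphi^*$ and solves
$$
v'+c\,v_1'+f(v+\eps\psi)+g(v_1+\eps\psi_1)=0 .
$$
Gronwall's lemma on successive intervals shows that $v\to y^*$ in $H^1(-1,m)$ as $t\to\infty$. For large $t$, we therefore have $\theta_m\le3\eps^2$ and $\eta_m\le C\eps$. By (\ref{zbounds}) and (\ref{qbounds}),
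$$
\|\xi(w(m)-\eps\zeta)\|_2\le C\eps^2 .
$$
Here and below, $C$ is independent of $\eps$ and $m$. Theorem \ref{ThDecay} and (\ref{basic}), restarted at time $m-2$, give $\theta_{m+j}^2\le C\eps^2/(1+j)$ and $\sum_{j\ge m}\theta_j^2\le C\eps^2$. Apply (\ref{smooth}) to (\ref{Duhamel}), splitting the sum in the middle:
$$
\|w(m+n)-\eps e^{n\mu}\zeta\|_1\le C\eps^2n^{-1/4},\qquad \|w(m+n)-\eps e^{n\mu}\zeta\|_2\le C\eps^2n^{-1/2}.
$$
On the other hand, (\ref{mu}) gives
$$
\sum_\xi e^{n\mu_\xi}\zeta_\xi e^{i\xi t}\ge C^{-1}n^{-1/4},\qquad \|e^{n\mu}\zeta\|_2\ge C^{-1}n^{-1/2}.
$$
Finally, $y(t)-Z_{m+n}(t)$ and $\|q(m+n)\|_1$ are $O(n^{-1/2})$, while $\|q(m+n)\|_2=O(n^{-3/4})$. For $\eps$ small and then $t$ large, we conclude that
\begin{equation}\label{lower}
y(t)\ge C^{-1}\eps\,n^{-1/4},\qquad \theta_{m+n}\ge C^{-1}\|z(m+n)\|_2\ge C^{-1}\eps\,n^{-1/2}.
\end{equation}

\step{Property 3} For each integer $k\geq1$, the set of $\varphi$ such that $|y(t)|\le k\rho(t)t^{-1/4}$ for all $t\ge k$ is closed. By (\ref{lower}), it has empty interior. The same is true for the condition $\|y\|_{L^2(t-1,t)}\le k\rho(t)t^{-1/2}$. The complement of the union of all these sets is residual.
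\end{proof}

\begin{proof}[Proof of theorem \ref{ThExact}]
Constants may now depend on $\varphi$, but not on $m$ or $n$ unless indicated.

\step{Step 1: the tail of $w(m)$} By induction, $y\in H^2(I_m)$ for every $m$, and $y'$ jumps by $(-c)^mJ$ at $t=m$. The equation at $m^+$ then gives
$$
y'(m^-)+c\,y'((m-1)^+)=-(-c)^mJ+O(\alpha_m).
$$
Formula (\ref{ibp}) with $G=y'$ yields $i\xi\,\widehat{y'}=J+O(\alpha_m)+\widehat{y''}$ on $I_m$. Since $\widehat{y''}\in\ell^2$, we have $[\widehat{y''}/\xi]_*=0$. By (\ref{zy}), (\ref{E1}) and (\ref{qbounds}), for $m\ge n_0$,
\begin{equation}\label{tail}
\big[\,i\xi w(m)-J/(i\xi)\,\big]_*\le C\eta_m .
\end{equation}
In particular, $[\xi w(m)]<\infty$.

\step{Step 2: upper bound} Put $j'=\lfloor j/2\rfloor$,
$$
\eps_m=\sup_{j\ge m}\eta_{j'},\qquad M_n=\max_{2\le j\le n}j^{1/4}\eta_j .
$$
By theorem \ref{ThSharp}, $\eps_m\to0$. Theorem \ref{ThDecay}, restarted at time $j'$, gives $\theta_j\le Cj^{-1/2}\eta_{j'}$. Hence, for $m\le j<n$,
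$$
\theta_j\alpha_j\le Cj^{-3/4}\eta_{j'}^2\le Cj^{-3/4}\min\big(\eps_m^2,\;M_n^2\,j^{-1/2}\big).
$$
The right side is at most $C\eps_mM_n/j$. Its sum over $j\geq1$ is at most $C\eps_mM_n$, as one sees by splitting at $j=(M_n/\eps_m)^4$. So (\ref{NF}), (\ref{smooth}) and (\ref{Duhamel}) give
\begin{equation}\label{err}
\big\|\xi\big(w(n)-e^{(n-m)\mu}w(m)\big)\big\|_2\le C\sum_{m\le j<n}\frac{\theta_j\alpha_j}{(n-j)^{1/4}}\le C\eps_mM_n\,n^{-1/4}.
\end{equation}
With (\ref{yw}) and step 1, this yields $M_n\le C_m+C\eps_mM_n$, where $C_m$ depends on $m$. Taking $m$ large shows that $M_n$ is bounded. Thus $\eta_n=O(n^{-1/4})$, $\theta_n=O(n^{-3/4})$ and $\alpha_n=O(n^{-1/2})$.

\step{Step 3: the limit} By (\ref{tail}) and (\ref{err}), for every $m\ge n_0$,
$$
\limsup_{n\to\infty}n^{1/4}\,\big\|i\xi w(n)-e^{(n-m)\mu}J/(i\xi)\big\|_2\le C(\eta_m+\eps_m).
$$
By (\ref{mu}), a Riemann sum in $x=\xi/\sqrt n$ gives
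$$
\sqrt n\sum_\xi\frac{e^{2(n-m)\Re\mu_\xi}}{\xi^2}\longrightarrow\frac1{2\pi}\int_\R e^{-2\nu/x^2}\,\frac{dx}{x^2}=\frac1{2\sqrt{\pi(a^2-b^2)}} .
$$
Let $m\to\infty$, and use (\ref{yw}) and $\E(n)=\|y'\|^2_{L^2(I_n)}+O(\alpha_n^2)$. This proves the limit along the integers. Monotonicity of $\E$ extends it to real $t$.
\end{proof}

Since $\E(t)$ is comparable to $\int_{t-1}^\infty y^2$, the exponent $3/4$ in theorem \ref{ThExact} is optimal for every solution with $J\ne0$.

\section{Periodic solutions}\label{SecPer}

\subsection{General periods}

Let $s$ have period $T=2\pi/\omega$. We denote by $H^k_\sharp$ the Sobolev space of $T$-periodic functions. Its norm is computed on $(0,T')$, where $T'$ is the least multiple of $T$ with $T'\ge1$. The constant of the embedding $H^1_\sharp\subset L^\infty$ is then independent of $T$.

\begin{theorem}[No condition on the period]\label{ThPer}
Assume (A1) and (B2), and let $H\to+\infty$ at $\pm\infty$. For each $R>0$ there is $\eps>0$, independent of $T$, with the following property. If $\|s\|_{H^3_\sharp}\le\eps$, then (\ref{NDDE}) has a $T$-periodic solution $P$ with $\|P\|_{H^2_\sharp}\le C\|s\|_{H^3_\sharp}$, and every solution with $\|\varphi\|_X\le R$ satisfies
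$$
\sup_{t\ge0}\|y-P\|_{H^1(t-1,t)}\le C\|\varphi-P\|_X,\qquad \lim_{t\to\infty}\big(y(t)-P(t)\big)=0 .
$$
If moreover $|g|\le\gamma|f|$ with $\gamma<1$ and $\liminf_{|y|\to\infty}f(y)^2/|y|>0$, then $\eps$ can be chosen independently of $R$. In that case $P$ is unique and attracts all solutions.
\end{theorem}

The stability part extends the computation of \cite[Proposition 1]{JL}, where $g=0$ and the boundedness of $y$ is an assumption.

\begin{proof}\mbox{}

\step{Step 1: a linear estimate} Let $0\le r\le1$, and let $A,B$ be $T$-periodic $C^1$ functions with $A^2-B^2-|A'|-|B'|\ge\nu$. Suppose that $v,F\in H^1_\sharp$ satisfy
$$
v'+Av-F=-(rc\,v'+Bv)_1 .
$$
Squaring and integrating over a period gives
$$
(1-r^2)\int v'^2+\int(A^2-B^2-A'+rcB')\,v^2+\int F^2=2\int(AF-F')\,v .
$$
Hence, uniformly in $r$ and $T$,
\begin{equation}\label{perest}
\nu\|v\|_{L^2_\sharp}\le2\|AF-F'\|_{L^2_\sharp}.
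\end{equation}

\step{Step 2: existence} For $r<1$, put $\mathcal L_rP=P'+rcP_1'+aP+bP_1$. The symbol of $\mathcal L_r$ at frequency $x$ has modulus at least $|ix+a|-|irx+b|\ge C_r^{-1}(1+|x|)$. So $\mathcal L_r$ is an isomorphism from $H^3_\sharp$ to $H^2_\sharp$. For $0\le\tau\le1$, consider
\begin{equation}\label{homotopy}
P=\tau\,\mathcal L_r^{-1}\big(s+N(P)\big),\qquad \|P\|_{H^2_\sharp}\le\delta,
\end{equation}
with $N$ as in section \ref{SecLin} and $\delta$ small. The right side is a compact map on this ball, and each solution belongs to $H^3_\sharp$.

Apply (\ref{perest}) to $v=P$, with $A=a$, $B=b$ and $F=\tau(s+N(P))$. Then take $A=a+\tau(f'(P)-a)$ and $B=b+\tau(g'(P)-b)$, which are admissible for small $\delta$. Apply (\ref{perest}) to $v=P'$ with $F=\tau s'$, and to $v=P''$ with
$$
F=\tau\big(s''-f''(P)P'^2-g''(P_1)P_1'^2\big).
$$
In all three cases $\|F\|_{H^1_\sharp}\le\|s\|_{H^3_\sharp}+C\|P\|_{H^2_\sharp}^2$. For small $\delta$, we conclude that $\|P\|_{H^2_\sharp}\le C\|s\|_{H^3_\sharp}$, with $C$ independent of $r$, $\tau$ and $T$.

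For small $\eps$, (\ref{homotopy}) therefore has no solution on the boundary of the ball. The Leray--Schauder theorem gives a solution for $\tau=1$. Letting $r\to1$ along a weakly convergent subsequence, we obtain $P$. Note that $\|P\|_{C^1}\le C\eps$.

\step{Step 3: stability} Put $v=y-P$ and $\tilde f=f(P+v)-f(P)$, and define $\tilde g$ and $\tilde h$ in the same way. Let
\begin{gather*}
\tilde H(t,v)=H(P+v)-H(P)-2h(P)v,\\
\tilde\E(t)=\int_{t-1}^t(v'+\tilde f)^2\,d\tau+\tilde H(t-1,v(t-1)).
\end{gather*}
The computation leading to (\ref{energy}) gives
$$
\tilde\E'(t)=-S(t-1),\qquad S=\tilde f^2-\tilde g^2-2P'\big(\tilde h-h'(P)v\big).
$$
Choose $M$ such that $M\ge1+\|\varphi\|_\infty$ and $H(\pm M)\ge2+\E(0)$ whenever $\|\varphi\|_X\le R$. For $|v|\le M$ and $\eps$ small, we have
$$
\tilde f^2-\tilde g^2\ge v^2/C,\qquad v^2/C\le\tilde H\le Cv^2,\qquad |\tilde f|\le C|v|,\qquad |\tilde h-h'(P)v|\le Cv^2 .
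$$
These follow from (B2) near $v=0$, and from (A1) and uniform continuity elsewhere. Reducing $\eps$, we get $S\ge v^2/C$ for $|v|\le M$, and $\tilde\E(0)<\tilde H(t,\pm M)$ for all $t$.

If $|v|$ reached $M$ for the first time at $t_*$, then $\tilde H(t_*,v(t_*))\le\tilde\E(t_*+1)\le\tilde\E(0)$, a contradiction. Therefore
$$
\sup_{t\geq0}\|v\|^2_{H^1(t-1,t)}+\int_0^\infty v^2\le C\tilde\E(0)\le C\|\varphi-P\|_X^2,
$$
which implies $v\to0$.

Under the additional assumptions, for large $|v|$ we have $\tilde f^2-\tilde g^2\ge f(P+v)^2/C$ and $|\tilde h-h'(P)v|\le Cf(P+v)^2$. Thus $S>0$ for all $v\neq0$, once $\eps$ is below a threshold independent of $R$. Since $\tilde H\to\infty$ with $|v|$, the same argument applies to all data.
\end{proof}

\subsection{About the assumptions}

Let $\xi_k$ be a point of $\Gamma$ nearest to $k\omega$. The Diophantine condition in \cite[Theorem 6]{JL}, which treats small sources in $H^1_\sharp$, is
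\begin{equation}\label{Dioph}
\liminf_{k\to\infty}\big|d-\xi_k(k\omega-\xi_k)\big|>0 .
\end{equation}
We show that it covers only a null set of periods. We also show that theorem \ref{ThPer} fails for sources in $H^1_\sharp$, and that its uniqueness statement cannot be extended to all smooth sources.

\begin{proposition}\label{PropNeg}\mbox{}
\begin{enumerate}
\item Condition (\ref{Dioph}) fails for almost every $\omega>0$.
\item Let $f(y)=ay$ and $g(y)=by$, with $a>|b|$. For all $\omega$ in a residual set, there are arbitrarily small $s\in H^1_\sharp$ for which every solution is unbounded.
\item Let $f(y)=e^y-1$ and $g=0$. Some smooth periodic source admits two distinct smooth periodic solutions.
\end{enumerate}
\end{proposition}

\begin{proof}\mbox{}

\step{Property 1} We use a classical density argument; compare \cite{Gallagher}. Fix $\delta>0$ and $k_0$. Let $\mathcal A$ be the set of $\omega$ for which the modulus in (\ref{Dioph}) is at least $\delta$ for all $k\ge k_0$. It suffices to show that $\mathcal A$ is null. If it is not, it has a density point $\omega$ with $\omega/2\pi$ irrational.

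By \cite[Theorem 440]{HW}, for irrational $\vartheta$ and real $x$ there are infinitely many $k\geq1$ with $\operatorname{dist}(k\vartheta-x,\mathbb Z)<3/k$. So there are arbitrarily large $k$, and $\xi\in\Gamma$, with $|k\omega-\xi|<6\pi/k$. The interval $\{\omega':|d-\xi(k\omega'-\xi)|<\delta\}$ has length comparable to $k^{-2}$ and lies within $O(k^{-2})$ of $\omega$. It does not meet $\mathcal A$, which contradicts density.

\step{Property 2} At $x=\xi+\Im\mu_\xi$, (\ref{mu}) and $\Delta'=O(|\xi|)$ give $|\Delta(ix)|\le C/|\xi|$; see also \cite[Theorem 4]{JL}. So the open set $\Omega=\{x>0:x|\Delta(ix)|<C_1\}$ is unbounded for a suitable $C_1$. For each $k_0$, the set $\bigcup_{k\ge k_0}\Omega/k$ is then open and dense in $\R_+$.

For $\omega$ in the intersection of these sets, choose an increasing sequence $k_j$ with $k_j\omega\in\Omega$. Put $P=\eps\sum_j j^{-1}\cos(k_j\omega t)$. Then $s=P'+cP_1'+aP+bP_1$ belongs to $H^1_\sharp$. But $P\notin L^\infty$, since its Fej\'er means at $0$ tend to infinity.

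Suppose that a solution $y$ is bounded. A weak-$*$ limit of the averages $n^{-1}\sum_{j<n}y(\cdot+jT)$ is a bounded $T$-periodic solution in the sense of distributions. Since $\Delta$ has no imaginary zero, this limit equals $P$, a contradiction.

\step{Property 3} Take $\omega=\xi+\delta$, with $0<\xi\in\Gamma$ and $\delta>0$ small. Let
$$
\zeta(x)=\sin x+\kappa_\delta\sin^2x\cos x,\qquad \kappa_\delta=\frac{\cos\delta-1}{2\sin\delta\cos^2\delta-\sin^3\delta}=O(\delta).
$$
Then $\zeta(x+\pi)=-\zeta(x)$ and $\zeta'(-\delta)=\zeta'(0)$. Both $\zeta$ and $\delta^{-1}(\zeta'(\cdot-\delta)-\zeta')$ vanish on $\pi\mathbb Z$ and tend to $\sin$ in $C^1$ as $\delta\to0$. Their quotient is therefore smooth and positive for small $\delta$.

It follows that $v(t)=\zeta(\omega t)$ solves $v'+cv_1'+Av=0$, with $A$ smooth, periodic and positive. Set $P=\log\big(Av/(e^v-1)\big)$, so that $f(P+v)-f(P)=Av$. Then $P$ and $P+v$ both solve (\ref{NDDE}) with $s=P'+cP_1'+f(P)$.
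\end{proof}

\section{Conclusion}\label{SecConc}

We have obtained the following results.
\begin{itemize}
\item Theorem \ref{ThAttr}: global attractivity requires neither monotonicity of $f$ nor a uniform constant $\gamma<1$.
\item Theorems \ref{ThDecay} and \ref{ThSharp}: for $H^1$ data of any size, the optimal rates are $o(t^{-1/4})$ pointwise and $o(t^{-1/2})$ in $L^2(t-1,t)$, and the origin is globally asymptotically stable in $H^1$.
\item Theorem \ref{ThExact}: for $H^2$ data, the leading term of the energy depends only on $a^2-b^2$ and on the initial jump of $y'$.
\item Theorem \ref{ThPer} and proposition \ref{PropNeg}: small sources in $H^3_\sharp$ give an asymptotically stable periodic solution for every period, whereas small sources in $H^1_\sharp$ may make all solutions unbounded.
\end{itemize}
Some questions are not settled here. We do not know whether $C^1$ regularity at the origin suffices for theorem \ref{ThDecay} when $c=+1$, or for convergence in $H^1$ when $c=\pm1$. For large smooth sources and arbitrary periods, the existence of a periodic solution and the boundedness of solutions remain open.

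\end{document}
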